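\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{defi}[theorem]{Definition}

\newcommand\eps{\varepsilon}
\newcommand\Pc{\mathcal{P}}
\newcommand\Dc{\mathcal{D}}
\newcommand\Hc{\mathcal{H}}

\title{Realizing a four-chromatic uniform hypergraph\\ with touching pairs of disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Dam\'asdi and P\'alv\"olgyi: for every $m$, some finite planar point set has, in each of its three-colorings, a monochromatic $m$-element subset that is cut out by a disk.
The construction repeats one step, which adds $m$ collinear points and replaces a pair of touching disks by $2m$ such pairs.
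It uses fewer than $(2m)^{2m-1}$ points, compared with $m^{\Theta(m^2)}$ in the original proof.
\end{abstract}

\section{Introduction}

A finite set $\Pc$ of points in the plane and a family $\Dc$ of disks determine a hypergraph $\Hc(\Pc,\Dc)$, with vertex set $\Pc$ and edges $D\cap\Pc$ for $D\in\Dc$.
Hypergraphs of this form are said to be \emph{realizable with disks}.
We call a hypergraph \emph{$c$-colorable} if some coloring of its vertices with $c$ colors leaves no edge monochromatic.

If all edges have at least two vertices, then $\Hc(\Pc,\Dc)$ is four-colorable, because Delaunay graphs are planar.
One might hope to save colors when all edges are large.
Pach, Tardos and T\'oth \cite{PTT} ruled out two colors, and Dam\'asdi and P\'alv\"olgyi \cite{DP} ruled out three.
Our aim is to give a simpler proof of the latter result.

\begin{theorem}[Dam\'asdi and P\'alv\"olgyi \cite{DP}]\label{thm:main}
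For every positive integer $m$ there are a finite planar point set $\Pc$ and a finite family $\Dc$ of disks such that $\Hc(\Pc,\Dc)$ is $m$-uniform and not three-colorable.
\end{theorem}

The idea is to collect points of two colors at the same time.
Suppose that a disk with only red points touches a disk with only blue points.
Place $m$ new points in a tiny disk around the touching point.
If they are all green, we have a monochromatic edge.
Otherwise one of them is red or blue, and we let the disk of that color swallow it, while the two disks keep touching.
Within $2m-1$ rounds we see $m$ points of the same color.
As the coloring is not known in advance, all $2m$ continuations of each round have to be drawn together, without getting in each other's way.

Section~\ref{sec:2} shows how to draw one round, and Section~\ref{sec:3} deduces Theorem~\ref{thm:main} from this.
Neither uses any outside result.
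In Section~\ref{sec:4} we ask how many points are really needed.
First we discuss where the ingredients come from and fix some conventions.

\subsubsection*{Related results}

The two-color construction of \cite{PTT} realizes the tree hypergraph, whose edges are the root-to-leaf paths and the sets of siblings in an $m$-ary tree with $m$ levels.
The proof of Theorem~\ref{thm:main} in \cite{DP}, which is the only earlier one known to us, has two stages.
The first and longer stage realizes the tree hypergraph with all points and all disk boundaries close to one circle.
It uses a vertex order of Keszegh and P\'alv\"olgyi \cite{KP} and an algorithm that moves the points many times.
The second stage nests copies of this realization, following \cite{AKP,PTT}, and ends with $m^{\Theta(m^2)}$ points.
The proof below needs no intermediate non-two-colorable hypergraph and no special order, and it never moves a point of an earlier round.
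It ends with fewer than $(2m)^{2m-1}$ points.
The first stage of \cite{DP} also yields a separate theorem, about disks with a common point, which we neither use nor reprove.

The closest relative of our argument is the construction of Pach and P\'alv\"olgyi \cite{PP}, who realized a non-two-colorable hypergraph of P\'alv\"olgyi \cite{P} with unit disks.
From these two papers we take the recursion on a red and a blue edge, the picture of two touching disks, and the idea of sending the red and the blue continuation to opposite sides of the touching point.
Their step adds a single point.
Ours adds a whole edge, like a set of siblings in \cite{PTT}, and this takes care of the third color.
Continuing a construction at a boundary point that the other disks avoid is an idea from \cite{PTT}, also used in \cite{DP}.
The new geometric ingredient is to slide a touching pair along its common tangent by homotheties.
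Some variation of the radii is unavoidable, since for unit disks and large $m$ three colors do suffice \cite{DP2}.
For more on the area, see the survey \cite{survey}.

\medskip

We work with closed disks.
Theorem~\ref{thm:main} then follows for open disks too, by enlarging the radii slightly.
Two disks are \emph{$\eps$-close} if both their centers and their radii differ by less than $\eps$.
The following is immediate from continuity.

\begin{obs}\label{obs:pert}
Given finitely many points and disks, every sufficiently small perturbation of them keeps each point that is interior to a disk interior to it, and each point that is outside a disk outside it.
\end{obs}

\section{Splitting a pair of touching disks}\label{sec:2}

This section contains the only geometric construction that we need.

\begin{defi}
An \emph{eight} is an ordered pair $E=(R,B)$ of congruent, externally tangent disks, called its \emph{red} and its \emph{blue} disk.
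Their common point is the \emph{waist} of $E$, and their common tangent at this point is the \emph{waistline}.
A point lies in $E$ if it lies in $R\cup B$.
Two eights are \emph{$\eps$-close} if their red disks are $\eps$-close and so are their blue disks.
\end{defi}

An eight meets its waistline only at its waist.
Also, the waist is the midpoint of the two centers, so the waists of $\eps$-close eights are less than $\eps$ apart.

\begin{lemma}\label{lem:split}
Let $E$ be an eight with waist $z$, let $m\ge1$ and let $\eps>0$.
Then there are a disk $G$ with center $z$ and radius less than $\eps$, distinct points $p_1,\dots,p_m\in G$, and $2m$ eights $E_i^\pm=(R_i^\pm,B_i^\pm)$, $1\le i\le m$, each $\eps$-close to $E$, such that the following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{l:points} Each $p_i$ is interior to $R_i^+$ and to $B_i^-$, and lies outside the other $4m-2$ disks of these eights.
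\item\label{l:waists} The waist of each of these eights lies outside $G$ and outside the other $2m-1$ eights.
\end{enumerate}
\end{lemma}

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[scale=1.15,baseline=0pt,font=\small]
\draw[gray] (-2.9,0)--(2.9,0);
\draw[gray] (0.277,-0.520)--(1.677,1.905) node[right,black] {$\ell$};
\draw[red,thick] (0,1) circle (1);
\draw[blue,thick] (1.732,0) circle (1);
\draw[blue,thick,dashed] (0,-1) circle (1);
\draw[red,thick,dashed] (-1.732,0) circle (1);
\node at (0,1.3) {$R$};
\node at (0,-1.3) {$B$};
\node at (1.85,-0.4) {$B+2s$};
\node at (-1.85,0.4) {$R-2s$};
\fill (0,0) circle (1.4pt) node[above] {$0$};
\fill (0.866,0.5) circle (1.4pt) node[left] {$s$};
\fill (-0.866,-0.5) circle (1.4pt) node[right] {$-s$};
\fill (0.577,0) circle (1.4pt);
\node at (0.62,-0.13) {\scriptsize $o$};
\end{tikzpicture}
\qquad
\begin{tikzpicture}[scale=1.45,baseline=0.7cm,font=\small]
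\clip (-2.2,-1.05) rectangle (2.2,2.05);
\draw[gray] (-2.2,0)--(2.2,0);
\draw[gray] (-0.4,-0.693)--(1.15,1.992);
\foreach \t in {2,1.4,0.8}{
  \draw[red,thick] ({-0.57735*\t},\t) circle (\t);
  \draw[blue,thick] ({1.1547*\t},0) circle (\t);
}
\foreach \t/\n in {2/1,1.4/2,0.8/3}{
  \fill ({-0.57735*\t},0) circle (1.1pt) node[below] {$p_{\n}$};
  \draw[fill=white] ({0.28868*\t},{0.5*\t}) circle (1.2pt);
}
\fill (0,0) circle (1.1pt);
\node at (0.04,-0.14) {$o$};
\node at (1.25,1.85) {$\ell$};
\end{tikzpicture}
\caption{Left: rolling gives $E^+$ (solid) and $E^-$ (dashed). Right: sliding $E^+$ gives $E_1^+,E_2^+,E_3^+$, whose waists are drawn white. All displacements are exaggerated.}
\label{fig:split}
\end{figure}

\begin{proof}
Write $E=(R,B)$, and choose coordinates so that $z=0$, the waistline is the $x$-axis, and $R$ is above it.
Thus $B=-R$.
We make three moves, each much smaller than the previous one (see Figure~\ref{fig:split}).

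\smallskip
\emph{Roll.}
Pick a boundary point $s$ of $R$, other than its lowest and highest points, with $|s|<\eps/2$.
The reflection of $R$ through $s$ is $2s-R=B+2s$.
Hence
\[
E^+=(R,\,B+2s)\qquad\text{and}\qquad E^-=(R-2s,\,B)
\]
are eights with waists $s$ and $-s$, both $\eps$-close to $E$.
Apart from the colors, they are reflections of each other through the origin.
The waistline $\ell$ of $E^+$ crosses the x-axis at a point $o\notin\{0,s\}$, and the waistline of $E^-$ crosses it at $-o$.

The origin lies strictly on the same side of $\ell$ as $R$.
As $s\in\ell$, so does $-s$.
Therefore $B+2s$ contains neither $0$ nor $-s$.
Moreover $-s\notin R$, because $-s$ is below the $x$-axis.
Together with the symmetric statements, this gives
\begin{equation}\label{eq:miss}
0\notin B+2s,\qquad 0\notin R-2s,\qquad -s\notin E^+,\qquad s\notin E^-. \tag{$*$}
\end{equation}
Let $G$ be the disk of radius $|s|/2$ around the origin.

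\smallskip
\emph{Slide.}
For a small $\delta>0$ and $1\le i\le m$, set
\[
p_i=i\delta\, o,\qquad h_i^\pm(v)=p_i+(1\mp i\delta)\,v,\qquad E_i^\pm=h_i^\pm(E^\pm).
\]
The map $h_i^\pm$ is the homothety with center $\pm o$ that takes $0$ to $p_i$.
It maps every line through its center to itself, and we use this for two lines.
\begin{itemize}
\item It preserves the $x$-axis. So $R_i^+$ and $B_i^-$ touch the $x$-axis at $p_i$, from above and from below respectively, and they contain no $p_j$ with $j\ne i$.
\item It preserves the waistline of $E^\pm$. So the $m$ eights of the same sign have a common waistline. Their waists $\pm s+i\delta(o-s)$ are distinct, hence none of them contains the waist of another.
\end{itemize}
As $\delta\to0$, we have $p_i\to0$ and $E_i^\pm\to E^\pm$.
Thus, by \eqref{eq:miss} and Observation~\ref{obs:pert}, for small $\delta$ no $p_j$ lies in any $B_i^+$ or $R_i^-$, and no eight contains the waist of an eight of the opposite sign.
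For small $\delta$ it is also true that all $2m$ eights are $\eps$-close to $E$, and that $G$ contains every $p_i$ but none of the $2m$ waists.

\smallskip
\emph{Push.}
Now everything holds as required, except that $p_i$ is on the boundary of $R_i^+$ and $B_i^-$.
Translate every $E_i^+$ slightly downward and every $E_i^-$ slightly upward.
This puts $p_i$ into the interior of both disks.
If the translations are short enough, then the eights remain $\eps$-close to $E$, and by Observation~\ref{obs:pert} no other requirement is spoiled.
\end{proof}

\section{A point set that needs four colors}\label{sec:3}

We now apply Lemma~\ref{lem:split} repeatedly, until every eight has a disk with $m$ points.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We maintain a finite point set $\Pc$, a finite family of eights, and a finite family of further disks, which we call \emph{green}.
Given a coloring of $\Pc$ with red, blue and green, a \emph{witness} is either a green disk containing only green points, or an eight whose red disk contains only red points and whose blue disk contains only blue points.
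Three properties will hold throughout.
\begin{enumerate}[label=(\roman*)]
\item\label{p:size} Every green disk contains exactly $m$ points of $\Pc$. Every disk of an eight contains at most $m$ points of $\Pc$, none of them on its boundary.
\item\label{p:free} The waist of every eight lies outside all other eights and all green disks.
\item\label{p:wit} Every coloring of $\Pc$ has a witness.
\end{enumerate}
We start with no points, no green disks and a single eight, which is vacuously a witness.

Suppose that for some eight $E=(R,B)$ both $X=R\cap\Pc$ and $Y=B\cap\Pc$ have fewer than $m$ elements.
By \ref{p:size}, \ref{p:free} and Observation~\ref{obs:pert}, we can choose $\eps>0$ so small that
\begin{enumerate}[label=(\alph*)]
\item\label{e:a} the $\eps$-neighborhood $U$ of the waist of $E$ is disjoint from $\Pc$, from the other eights and from the green disks;
\item\label{e:b} every eight $(R',B')$ that is $\eps$-close to $E$ satisfies $R'\cap\Pc=X$ and $B'\cap\Pc=Y$, has no point of $\Pc$ on its boundary, and avoids the waists of our eights other than $E$.
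\end{enumerate}
Apply Lemma~\ref{lem:split} with this $\eps$.
Add $p_1,\dots,p_m$ to $\Pc$, add $G$ to the green disks, and replace $E$ by the $2m$ eights $E_i^\pm$.

We check the three properties.
The disk $G$, the new points and the new waists all lie in $U$.
So by \ref{e:a} the surviving old disks contain no new point and no new waist, while $G$ contains no old point and no surviving old waist.
By \ref{e:b} and part \ref{l:points} of the lemma, the point sets in the red and the blue disk of a new eight are
\begin{equation}\label{eq:traces}
\bigl(X\cup\{p_i\},\;Y\bigr)\ \text{ for }E_i^+,\qquad
\bigl(X,\;Y\cup\{p_i\}\bigr)\ \text{ for }E_i^-, \tag{$**$}
\end{equation}
with no point on a boundary.
This proves \ref{p:size}.
The remaining cases of \ref{p:free} are given by \ref{e:b} and part \ref{l:waists} of the lemma.
For \ref{p:wit}, take a coloring of the enlarged point set.
Its restriction to the old points had a witness.
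If this witness is not $E$, then it has gained no points and is still a witness.
If it is $E$, then $X$ is red and $Y$ is blue.
In this case $E_i^+$ is a witness if $p_i$ is red, $E_i^-$ is a witness if $p_i$ is blue, and $G$ is a witness if all the new points are green.

We repeat this step as long as possible.
Say that the first eight has generation $0$, and that the eights replacing one of generation $n$ have generation $n+1$.
There are at most $(2m)^n$ eights of generation $n$, and by \eqref{eq:traces} each contains exactly $n$ points.
Such an eight can be replaced only if $n\le 2m-2$.
Hence the process stops, and it does so with
\[
|\Pc|\le m\sum_{n=0}^{2m-2}(2m)^n<(2m)^{2m-1}.
\]

At the end, every eight has a disk with exactly $m$ points.
Let $\Dc$ consist of these disks and the green disks.
Then $\Hc(\Pc,\Dc)$ is $m$-uniform, and in every three-coloring of $\Pc$ a witness provides a monochromatic edge.
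\end{proof}

\section{An open question}\label{sec:4}

Let $n(m)$ be the smallest possible size of $\Pc$ in Theorem~\ref{thm:main}.
We have seen that $n(m)<(2m)^{2m-1}$.
In the other direction, disks cut out $O(n^3)$ subsets of an $n$-point set, and a random three-coloring makes a given $m$-set monochromatic with probability $3^{1-m}$.
So $n(m)$ grows at least exponentially.
Against two colors, fewer than $4^m$ points are enough \cite{PP}.
Is $n(m)\le C^m$ for some constant $C$?

\end{document}
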